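\documentclass[final,3p,times]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eff}{\epsilon_f^{\mathrm{eff}}}
\newcommand{\vpb}{v_{\mathrm{pb}}}
\newcommand{\qpb}{q_{\mathrm{pb}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\runin}[1]{\medskip\noindent{\sl #1:}}

\begin{document}
\begin{frontmatter}

\title{The Landau critical velocity in a Fermi superfluid\\
for any number of excitations and at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castin, Ferrier-Barbut and Salomon obtained the critical velocity of an impurity, and of a Bose
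superfluid, moving in a Fermi superfluid. They assumed a vanishing coupling and a minimal number
of excitations. We lift both restrictions, within the same BCS and RPA theories. We first prove
that the bosonic excitation branch increases with the wavenumber at all interaction strengths.
For an impurity of mass $M$, it follows that multiple emission does not lower the known velocity
$v_c^L$, and that, at any coupling, nothing can be emitted below the kinetic energy
$M(v_c^L)^2/2$. For a Bose superfluid of sound velocity $c_B$ the answer changes. The critical
velocity is $c_B+\min(c,\vpb)$, where $c$ and $\vpb$ are the sound and pair-breaking velocities of
the fermions. It lies strictly below the minimal-process value from the BCS limit to beyond
unitarity, and its diagram has no triple point. The responsible $n$-phonon amplitudes are obtained
in closed form at threshold. At finite boson-fermion coupling, the thresholds for the minimal
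process and for arbitrary processes are the min-max and the max-min of a single function. We
evaluate the latter exactly, up to demixing when $c\le\vpb$, and over a nonzero range of couplings
when $\vpb<c$.
\end{abstract}

\end{frontmatter}

\section{Introduction, reminders and goals}
\label{sec:intro}

A sufficiently slow object crosses a superfluid gas of spin $1/2$ fermionic atoms without friction.
This has been observed with a moving optical lattice \cite{Miller} and with a Bose-Einstein
condensate of another isotope \cite{Ferrier,Delehaye}. Landau's criterion \cite{Landau} identifies
the critical velocity with the point at which energy and momentum conservation first allow the
object to excite the gas. We consider a homogeneous, unpolarized, three-dimensional gas at zero
temperature, with atomic mass $m$, density $\rho$, chemical potential $\mu$ and order parameter
$\Delta$. We set $\hbar=1$.

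The gas has two kinds of excitations. The BCS fermionic quasi-particles have the energy
$\epsilon_f(k)=(\xi_k^2+\Delta^2)^{1/2}$, with $\xi_k=k^2/2m-\mu$, and are created in pairs. At total
wavenumber $q$, the pairs form a continuum whose lower border is \cite{CKS}
\be
\eff(q)=2\Delta\ \ \mbox{if}\ \mu>0\ \mbox{and}\ q\le 2(2m\mu)^{1/2},\qquad
\eff(q)=2\epsilon_f(q/2)\ \ \mbox{otherwise.}
\label{eq:border}
\ee
Below this continuum, Anderson's RPA \cite{Anderson} gives a bosonic branch $\epsilon_b(q)$. It exists
on a set $\mathcal D$ of wavenumbers, in which we include the points of contact with the continuum.
It starts as $cq+O(q^3)$, where $c$ is the sound velocity \cite{KCS}. We call \emph{excitation} either a
bosonic quantum or a pair of fermionic quasi-particles, and we define
\be
\epsilon(q)=\begin{cases}\epsilon_b(q)&q\in\mathcal D\\ \eff(q)&q\notin\mathcal D\end{cases},
\qquad s(q)=\frac{\epsilon(q)}{q},\qquad v_L=\inf_{q>0}s(q).
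\label{eq:defs}
\ee
The function $\eff(q)/q$ has a single minimum, of value and position
\be
\vpb=\left[\frac{(\mu^2+\Delta^2)^{1/2}-\mu}{m}\right]^{1/2},\qquad
\qpb=2(2m)^{1/2}(\mu^2+\Delta^2)^{1/4}.
\ee
One has $\vpb<c$ for $0<\Delta/\mu<x_*\simeq1.38$, an interval that contains the unitary limit
$\Delta/\mu\simeq 1.162$. The published numerical solutions of the RPA \cite{CKS,CFS} show that
\be
\inf_{q\in\mathcal D}\frac{\epsilon_b(q)}{q}>\vpb=v_L\ \ \mbox{for}\ 0<\Delta/\mu<x_*,
\qquad v_L=c\ \ \mbox{in the rest of the crossover.}
\label{eq:num}
\ee
Thus $v_L=\min(c,\vpb)$. We use (\ref{eq:num}) only to turn our general formulas into explicit values.

Castin, Ferrier-Barbut and Salomon \cite{CFS} applied Landau's criterion to an impurity of mass $M$.
They also applied it to a superfluid of bosons of mass $M$, chemical potential $\mu_B=Mc_B^2$ and
spectrum $\epsilon_B(q)=q(c_B^2+q^2/4M^2)^{1/2}$. For a vanishing coupling and one excitation per
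superfluid, their results for the two cases read
\be
v_c^L=\inf_q\left[s(q)+\frac{q}{2M}\right],\qquad
v_1=\inf_q\left[s(q)+\left(c_B^2+\frac{q^2}{4M^2}\right)^{1/2}\right].
\label{eq:CFS}
\ee
Each of them splits the plane $(\Delta/\mu,m/M)$ into three zones that meet at a triple point. Whether
the restriction to weak coupling and to minimal processes is legitimate was left open.

Several works bear on this question. For the impurity, Lychkovskiy \cite{Lychkovskiy} defined a
critical velocity from the full many-body spectrum, and bounded the loss of velocity by a quantity
that grows with the coupling. Hinrichs and Lampart \cite{HL} proved that a Bogoliubov-Fr\"ohlich
polaron is stable at any coupling when its momentum is below $M$ times the sound velocity. For the
two superfluids, the one-phonon damping was computed in \cite{Zheng,Chevy}. Chevy \cite{Chevy} noted
that $v>c_B+v_L$ is necessary for friction, but is not sufficient in that calculation. Abad, Recati,
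Stringari and Chevy \cite{Abad} found the instability threshold at finite coupling in hydrodynamics,
which leaves out dispersion and pair breaking. The positivity of the mode energies of a mixture in a
given frame was studied in \cite{KF,Haber}.

Our goal is to determine the critical velocity for any number of excitations, at finite coupling,
and over the whole BCS and RPA spectrum. As in \cite{CFS}, vortex rings are not counted among the
excitations, so the flow is protected only in the sense of metastability. We prove in section
\ref{sec:mono} that $\epsilon(q)$ is monotonic, and apply this to the impurity in section
\ref{sec:particle}. The Bose superfluid is treated at vanishing coupling in section \ref{sec:zero}
and at finite coupling in section \ref{sec:finite}. The explicit values are collected in section
\ref{sec:synthesis}, and section \ref{sec:conclusion} concludes.

\section{Lower border of the excitation spectrum}
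\label{sec:mono}

If $\epsilon(q)$ had a deep roton minimum, two rotons of nearly opposite wavevectors could carry a given
momentum more cheaply than a single excitation, and (\ref{eq:CFS}) could fail. The numerical curves
\cite{CKS,KCS} show no such minimum. We prove here that there is none, for any $\mu$ and any $\Delta>0$.

\runin{The RPA quadratic form} Let $U_\pm$, $V_\pm$ and $\xi_\pm$ be the BCS amplitudes and $\xi_k$ at
the wavevectors $\kk\pm\qq/2$. Let $W$ be the sum of the two corresponding energies $\epsilon_f$, and
let $C_\pm=U_+U_-\pm V_+V_-$. For $0\le\omega<\eff(q)$ and real $x,y$, consider
\be
\MM(\omega,q)[x,y]=\int\dd^3k\left[\frac{x^2+y^2}{2\epsilon_f(k)}-K\right],\qquad
K=\frac{(C_+x+C_-y)^2}{2(W-\omega)}+\frac{(C_+x-C_-y)^2}{2(W+\omega)}.
\label{eq:M}
\ee
The matrix elements of $\MM$ are the integrals $I_{++}$, $I_{--}$ and $\omega I_{+-}$ of equations
(1)--(4) of \cite{KCS}. The equation of the bosonic branch is therefore $\det\MM=0$.

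Introduce $X=\xi_++\xi_-$ and $D=\xi_+-\xi_-$, and write $\xi_\pm=\Delta\sinh(\sigma\pm\tau)$. Then
\be
\begin{gathered}
W=2\Delta\cosh\sigma\cosh\tau,\qquad X=2\Delta\sinh\sigma\cosh\tau,\qquad D=2\Delta\cosh\sigma\sinh\tau,\\
C_+=\frac{\cosh\sigma}{(\cosh^2\sigma+\sinh^2\tau)^{1/2}},\qquad C_-=\frac{X}{W}\,C_+ .
\end{gathered}
\label{eq:hyp}
\ee
Inserting the last relation in (\ref{eq:M}) and completing the square gives
\be
K=\frac{C_+^2}{W}\left[x^2+\frac{(\omega x+Xy)^2}{W^2-\omega^2}\right].
\label{eq:K}
\ee
Now increase $|\tau|$ at fixed $X$. Both $D^2=4\Delta^2\sinh^2\tau+X^2\tanh^2\tau$ and
$W^2=X^2+4\Delta^2\cosh^2\tau$ increase. The factor $\cosh\sigma$ does not increase, so $C_+^2$ decreases.
Hence, \emph{at fixed $X$, $\omega$, $x$ and $y$, the kernel $K$ is a nonnegative and nonincreasing function
of $|D|$.}

\runin{Dependence on the wavenumber} Take the $z$ axis along $\qq$, so that $X=(k^2+q^2/4)/m-2\mu$ and
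$D=k_zq/m$. After the azimuthal integration, $\dd^3k=\pi m\,\dd X\,\dd k_z$, and the integration domain is
\be
\mathcal R_q=\{(X,k_z):\ k_z^2\le m(X+2\mu)-q^2/4\}.
\ee
When $q$ increases, this domain shrinks and $|D|$ grows at each of its points. The Jacobian does not
change. Write $K_q$ for $K$ at $D=k_zq/m$. For $0\le q<q'$, $\omega<\eff(q)$ and $(x,y)\ne(0,0)$, we
obtain\footnote{The integrand of (\ref{eq:M}) is $O(k^{-4})$, so one may impose $X<X_{\max}$ and then let
$X_{\max}\to\infty$. The corresponding cutoff $k_{\max}$ on $k$ depends on $q$ by an amount
$O(1/k_{\max})$. This changes the integral of $1/2\epsilon_f(k)$ by $O(1/k_{\max})$, so that term drops out
of the difference. The two remaining integrands are nonnegative, and the limit is monotone.}
\be
\MM(\omega,q')[x,y]-\MM(\omega,q)[x,y]
=\pi m\int_{\mathcal R_q\setminus\mathcal R_{q'}}\!\dd X\,\dd k_z\,K_q
+\pi m\int_{\mathcal R_{q'}}\!\dd X\,\dd k_z\,(K_q-K_{q'})>0 .
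\label{eq:monoM}
\ee

\runin{Consequence for the spectrum} At $\omega=q=0$, equation (\ref{eq:K}) gives
$\MM=y^2\int\dd^3k\,\Delta^2/2\epsilon_f^3\ge0$. By (\ref{eq:monoM}), $\MM(0,q)$ is thus positive definite for
all $q>0$. By (\ref{eq:M}), $\MM[x,y]$ is concave in $\omega$. The frequencies below the continuum at which
$\MM$ is positive definite therefore form an interval starting at zero. This interval ends at the first root
of $\det\MM$, or at $\eff(q)$ if there is no root, so it is $[0,\epsilon(q)[$. Since $\eff$ is nondecreasing,
(\ref{eq:monoM}) shows that this interval at $q'$ contains the one at $q$:
\be
\epsilon(q)\le\epsilon(q')\quad\mbox{for all}\ q<q' .
\label{eq:mono}
\ee
The inequality is strict when $\epsilon_b(q)<\eff(q)$, because $\MM(\epsilon_b(q),q')$ is then positive definite.

\section{Critical velocity of the particle}
\label{sec:particle}

\runin{Any number of excitations} Consider excitations of wavevectors $\qq_1,\dots,\qq_j$. Their energies
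are at least $\epsilon(q_i)$. Let $r(q)$ be a nondecreasing function, and let $0<Q\le\sum_iq_i$. The numbers
$q_i'=Qq_i/\sum_lq_l$ add up to $Q$ and obey $q_i'\le\min(q_i,Q)$. By (\ref{eq:mono}),
\[
\sum_i\epsilon(q_i)\ge\sum_iq_i'\,s(q_i')\ge Q\min_is(q_i').
\]
Since $r(Q)\ge r(q_i')$ for every $i$, it follows that
\be
\frac1Q\sum_i\epsilon(q_i)+r(Q)\ \ge\ \inf_q\,[s(q)+r(q)].
\label{eq:lemma}
\ee
A weakly coupled impurity of velocity $\vv$ can emit this family, of total momentum $\QQ$, only if
$\QQ\cdot\vv\ge Q^2/2M+\sum_i\epsilon(q_i)$. With $r(q)=q/2M$, equation (\ref{eq:lemma}) then requires
$v\ge v_c^L$. \emph{The single-impurity velocity of \cite{CFS}, with its three zones and its triple point,
is thus exact for any number of excitations.}

\runin{Any coupling} Let $\rr$ and $\pp$ be the position and momentum of the impurity, and let
$H=p^2/2M+H_F+H_{\rm int}$, where $H_F$ is the RPA Hamiltonian. We only assume that $H_{\rm int}$ is
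translationally invariant and commutes with $\rr$, and that $H$ is bounded from
below.\footnote{The excitations are still those of section \ref{sec:intro}. A process in which the impurity
binds one fermionic quasi-particle and releases the other is outside the RPA and is not covered.}
Let $E(\PP)$ be the lowest energy at total momentum $\PP$, and let $E_0=\inf E$. The kinetic energy of
the dressed impurity is $T(\PP)=E(\PP)-E_0$.

Take a state of momentum $\PP$, mean energy $E_0+t$ and mean impurity momentum $\bar\pp$. Multiplying it by
$\mathrm e^{\mathrm i\KK\cdot\rr}$ gives a state of momentum $\PP+\KK$ and mean energy
$E_0+t+\KK\cdot\bar\pp/M+|\KK|^2/2M$. This energy cannot be below $E_0$, so the choice $\KK=-\bar\pp$ gives
$\bar p^{\,2}\le2Mt$. For a general $\KK$ we then have $2MT(\PP+\KK)\le[(2Mt)^{1/2}+|\KK|]^2$. Letting
$t\to T(\PP)$ and exchanging the two momenta, we get
\be
\left|\,[2MT(\PP+\KK)]^{1/2}-[2MT(\PP)]^{1/2}\right|\le|\KK| .
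\label{eq:lip}
\ee
This is a form of the convexity bound of Loss, Miyao and Spohn \cite{LMS}, which is also used in \cite{HL}.

Write $T(\PP)=Mv^2/2$ with $v<v_c^L$. Consider a nonempty family of excitations of total momentum $\QQ$, and
set $Q'=\min(Q,Mv)$. By (\ref{eq:lip}), the impurity can release at most
\[
T(\PP)-T(\PP-\QQ)\le vQ'-Q'^2/2M .
\]
If $Q'=0$, this is less than the positive energy of the family. If $Q'>0$, equation (\ref{eq:lemma}) applied
to $Q'$ shows that the family costs at least $v_c^LQ'-Q'^2/2M$, which again exceeds the available energy.
Therefore, at any coupling,
\be
T(\PP)<\tfrac12M(v_c^L)^2\quad\Longrightarrow\quad
E(\PP)<E\Big(\PP-\sum_i\qq_i\Big)+\sum_i\epsilon(q_i)\quad\mbox{for every nonempty family.}
\label{eq:anycoupling}
\ee
The constant is optimal, as the case $H_{\rm int}=0$ shows. When $E$ is minimal at $\PP=\mathbf 0$,
equation (\ref{eq:lip}) gives $T\le P^2/2M$, so all momenta $P<Mv_c^L$ are protected. This extends the
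kinematic bound of \cite{HL} to a non-convex spectrum with a pair-breaking continuum. Note that
(\ref{eq:anycoupling}) concerns the energy of the dressed impurity. Its group velocity at threshold may be
smaller than $v_c^L$.

\section{Critical relative velocity at vanishing coupling}
\label{sec:zero}

The moving object is now a Bose superfluid of density $\rho_B$ and velocity $\vv$. It is coupled to the
fermions by $g\int\dd^3r\,\delta\rho\,\delta\rho_B$. The recoil energy of an impurity is fixed by the
momentum transfer. A Bose superfluid can instead lower its energy by sharing that momentum among several
phonons. This property of a convex spectrum is classical \cite{IP,CDZ}, and it changes the critical velocity.

\runin{The $n$-phonon thresholds} Suppose that the fermions receive a momentum $\QQ$, and that at most $n$
Bogoliubov quanta carry the momentum $-\QQ$. Since $\epsilon_B$ is convex and increasing, the energy of these
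quanta is at least $n\epsilon_B(Q/n)-\QQ\cdot\vv$. Energy conservation and (\ref{eq:lemma}), with
$r(q)=n\epsilon_B(q/n)/q$, then require $v\ge v_n$, where
\be
v_n=\inf_q\left[s(q)+\left(c_B^2+\frac{q^2}{4n^2M^2}\right)^{1/2}\right].
\label{eq:vn}
\ee
Conversely, for $v>v_n$, one excitation of wavevector $\qq$ and $n$ phonons of wavevector $-\qq/n$ conserve
energy for a suitable modulus and direction of $\qq$. So $v_n$ is the exact threshold. It is the result $v_1$
of \cite{CFS} with $M$ replaced by $nM$ at fixed $c_B$. Taking the infimum over $n$ gives
\be
v_\infty=c_B+v_L .
\label{eq:vinf0}
\ee
If $v_L=c$, all the $v_n$ are equal to $c+c_B$. If $v_L<c$, every $v_n$ is strictly larger than $v_\infty$.
Indeed, the bracket in (\ref{eq:vn}) tends to $c+c_B$ when $q\to0$, while away from $q=0$ the square root
exceeds $c_B$ by a finite amount. In particular $v_\infty<v_1$ whenever $\vpb<c$, for all $M$ and $\mu_B>0$.

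It remains to check that these processes have a nonzero amplitude. The golden rule gives the rate per unit volume
\be
\Gamma=2\pi g^2\int\frac{\dd^3q}{(2\pi)^3}\int\dd\omega\,S(q,\omega)\,S_{\!B}(q,\qq\cdot\vv-\omega),
\label{eq:gr}
\ee
where $S$ and $S_{\!B}$ are the dynamic structure factors of the two fluids at rest. The integrand is
nonnegative, so it is enough to find a region in which neither factor vanishes.

\runin{The $n$-phonon amplitude} We need the matrix element
$F_n=\langle0|\delta\rho_B(\mathbf 0)|\kk,\dots,\kk\rangle$ between the vacuum and $n$ quanta of equal wavevector,
to leading order in the Bose gas parameter. Such tree amplitudes are generated by the classical solution that
contains only positive frequencies, as shown by Brown \cite{Brown} for a relativistic field.

Let $s_B=\epsilon_B(k)/k$, and take the $x$ axis along $\kk$. We look for a solution of the Gross-Pitaevskii
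equation with density $\rho_B(1+\eta)$, where $\eta=z+O(z^2)$ is a power series in
$z\propto\mathrm e^{\mathrm ik(x-s_Bt)}$. The series is unique, because $\epsilon_B(jk)\neq j\epsilon_B(k)$ for
$j\ge2$. The continuity equation gives the flow velocity $s_B\eta/(1+\eta)$, and Bernoulli's equation becomes
\[
\frac{Ms_B^2}{2}\left[\frac1{(1+\eta)^2}-1\right]+Mc_B^2\,\eta
=\frac{\partial_x^2\sqrt{1+\eta}}{2M\sqrt{1+\eta}} .
\]
Multiplying by $\partial_x\eta$ and integrating gives $(\partial_x\eta)^2=-k^2\eta^2+4M^2c_B^2\eta^3$. The solution is
the dark soliton, continued to a supersonic velocity:
\be
\eta=\frac{z}{(1+\beta z)^2}=\sum_{n\ge1}n(-\beta)^{n-1}z^n,\qquad\beta=\left(\frac{Mc_B}{k}\right)^2 .
\ee
We normalize $z$ with the one-phonon amplitude $F_1=[\rho_Bk^2/2M\epsilon_B(k)]^{1/2}$. The generating function
then reads $\rho_B\eta=\sum_nF_n(\rho_Bz/F_1)^n/n!$, and we find\footnote{For $n=2$ this gives
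$F_2=-2\mu_B/\epsilon_B(k)$, which can be checked directly at $k\gg Mc_B$. The part of the density that is
quadratic in the Bogoliubov operators contributes $-\mu_B/\epsilon_B(k)$. The creation of an atom of wavevector
$2\kk$, followed by its collision with a condensed atom, contributes the same amount.}
\be
F_n=n!\,n\,(-\beta)^{n-1}\rho_B\left[\frac{k^2}{2M\rho_B\,\epsilon_B(k)}\right]^{n/2}\neq0 .
\label{eq:Fn}
\ee
No intermediate state is resonant, so the amplitude is continuous when the $n$ wavevectors are made slightly
different. Hence $S_{\!B}(q,\omega)>0$ just above $n\epsilon_B(q/n)$. Relative to the one-phonon line, this weight is
of order $n-1$ in $(Mc_B)^3/\rho_B\propto(\rho_Ba_B^3)^{1/2}$, where $a_B$ is the boson scattering length.

\runin{The weight of the fermionic continuum} The RPA density response \cite{CKS} is obtained by adding to
(\ref{eq:M}) a source that couples to the density. Its coherence factor is
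$C_\rho=U_+V_-+V_+U_-=C_+(W^2-X^2)/2\Delta W$, and
\be
\chi(q,\omega)=\operatorname*{stat}_{x,y}\int\frac{\dd^3k}{(2\pi)^3}
\left[\frac{(C_\rho+C_+x+C_-y)^2}{W-\omega}+\frac{(C_\rho-C_+x+C_-y)^2}{W+\omega}-\frac{x^2+y^2}{\epsilon_f(k)}\right],
\label{eq:chi}
\ee
where ``stat'' denotes the stationary value. Inside the continuum one takes $\omega+\mathrm i0$, and $x,y$ become
complex. By stationarity, they may be replaced by their conjugates in one factor of each square. This gives
\be
S(q,\omega)=\frac{\operatorname{Im}\chi}{\pi}=\int\frac{\dd^3k}{(2\pi)^3}\,\delta(W-\omega)\,C_+^2
\left|\frac{\omega^2-X^2}{2\Delta\omega}+x+\frac{X}{\omega}\,y\right|^2 .
\ee
The polynomial in $X$ has degree two, so it vanishes on at most two spheres in $\kk$ space. At fixed $X$, $W$ is
strictly increasing in $|k_z|$, so the surface $W=\omega$ meets each sphere in at most two circles. Thus $S>0$
inside the continuum.

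For $v>c_B+\vpb$ and $n$ large enough, one has $\qpb v>\eff(\qpb)+n\epsilon_B(\qpb/n)$. Both factors in
(\ref{eq:gr}) are then positive in an open region. \emph{There is friction at order $g^2$ for all $v>c_B+\vpb$.}
This is the same order in $g$ as the minimal process. Together with (\ref{eq:num}), it shows that the lower
bound $c_B+v_L$ of \cite{Chevy} is attained.

\section{Critical relative velocity at finite coupling}
\label{sec:finite}

We now keep $g$ to all orders in the quadratic Hamiltonian that couples the RPA modes to the Bogoliubov modes.
The excitations become the normal modes of the mixture. We measure the coupling by
\be
G=\frac{g^2\rho\rho_B}{mM},
\ee
which is the quantity $c_{12}^4$ of \cite{Abad}.

\runin{Sum rules} Write $\delta\rho_\qq=\sum_\lambda f_\lambda(b_{\lambda,\qq}+b^\dagger_{\lambda,-\qq})$ in terms of the
RPA modes, of energies $\epsilon_\lambda\ge\epsilon(q)$. Then
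$\chi=\sum_\lambda2f_\lambda^2\epsilon_\lambda/(\epsilon_\lambda^2-\omega^2)$. The RPA obeys the $f$-sum rule
$\sum_\lambda2f_\lambda^2\epsilon_\lambda=\rho q^2/m$ and the compressibility sum rule $\chi(q\to0,0)=\rho/mc^2$
\cite{Minguzzi,CKS}. For $|u|<s(q)$ we therefore have
\be
\tilde\chi(q,u)\equiv\frac m\rho\chi(q,uq)=\int\frac{\dd\nu_q(s')}{s'^2-u^2},
\ee
where $\nu_q$ is a probability measure on $[s(q),+\infty[$. The function $\tilde\chi$ is even and convex in $u$. With
$\bar c(q)=\tilde\chi(q,0)^{-1/2}$, it obeys
\be
\frac1{\bar c(q)^2-u^2}\le\tilde\chi(q,u)\le\frac1{s(q)^2-u^2},\qquad
\lim_{q\to0}\bar c(q)=\lim_{q\to0}s(q)=c .
\label{eq:bounds}
\ee
The lower bound is Jensen's inequality in the variable $1/s'^2$.

\runin{The normal modes} Work in the frame of the fermions. Let $H_\qq$ be the quadratic Hamiltonian of the
wavevectors $\pm\qq$, and let $\mathcal N$ be the number of quanta at $\qq$ minus the number at $-\qq$. We ask when
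the form $H_\qq-\omega\mathcal N$ is positive definite.

The fermionic and bosonic parts must each be positive, which requires $|\omega|<\epsilon(q)$ and
$|\omega-\qq\cdot\vv|<\epsilon_B(q)$. Minimizing them at fixed density amplitudes then leaves
\[
\frac{|\delta\rho_\qq|^2}{\chi(q,\omega)}+\frac{|\delta\rho_{B,\qq}|^2}{\chi_B}
+2g\operatorname{Re}(\delta\rho_\qq^*\,\delta\rho_{B,\qq}),\qquad
\chi_B=\frac{\rho_Bq^2/M}{\epsilon_B(q)^2-(\omega-\qq\cdot\vv)^2}.
\]
This is positive definite if and only if $g^2\chi\chi_B<1$. With $\omega=uq$ and $\qq\cdot\vv=wq$, the three
conditions say that $(u,w)$ belongs to
\be
\mathcal A_q=\{(u,w):\ |u|<s(q),\ (w-u)^2<R(q,u)^2\},\qquad
R(q,u)^2=c_B^2+\frac{q^2}{4M^2}-G\tilde\chi(q,u).
\label{eq:A}
\ee
The set $\mathcal A_q$ is open, convex and symmetric about the origin. We assume that the mixture at rest is
stable, $\inf_qR(q,0)^2>0$, so every $\mathcal A_q$ contains the origin.

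If $H_\qq-\omega\mathcal N$ is positive definite for some $\omega$, a Bogoliubov transformation that preserves
$\mathcal N$ diagonalizes $H_\qq$, and all the mode energies are real. Let $\Omega(\qq)$ be the lowest of them at
wavevector $\qq$. In diagonal form, the set of all such $\omega$ is seen to be the interval
\be
I(\qq)=\ ]-\Omega(-\qq),\,\Omega(\qq)[\ .
\label{eq:I}
\ee
Finally, we define
\be
V(q,u)=u+R(q,u)\ \ \mbox{if}\ 0\le u<s(q)\ \mbox{and}\ R(q,u)^2>0,\qquad V(q,u)=-\infty\ \ \mbox{otherwise.}
\ee

\runin{The minimal process} By (\ref{eq:I}), $I(\qq)$ is nonempty exactly when the modes at $\pm\qq$ are stable and
the creation of two of them, of opposite wavevectors, costs a positive energy. This is the criterion of
\cite{CFS} at finite coupling. The projection of $\mathcal A_q$ on the $w$ axis is the interval
$|w|<\sup_uV(q,u)$. So all the $I(\qq)$ are nonempty below, and not above, the velocity
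\be
v_1(G)=\inf_{q>0}\ \sup_{u\ge0}\ V(q,u).
\label{eq:minmax}
\ee

\runin{Arbitrary processes} We call the flow \emph{protected} if all the $I(\qq)$ are nonempty and no nonempty
finite family of normal modes has zero total momentum and zero total energy. We now show that the flow is
protected below, and not above, the velocity
\be
v_\infty(G)=\sup_{u\ge0}\ \inf_{q>0}\ V(q,u).
\label{eq:maxmin}
\ee

First let $v<v_\infty(G)$. There is a $u\geq0$ such that $V(q,u)>v$ for all $q$. If $u>v$ we replace it by $v$,
which does not decrease $R$. Then $(u,v)\in\mathcal A_q$ for all $q$. By convexity and symmetry,
$(u\cos\theta,v\cos\theta)\in\mathcal A_q$ for every angle $\theta$. Let $\mathbf u$ be the vector of length $u$
along $\vv$. We have shown that $\mathbf u\cdot\qq\in I(\qq)$, so $\Omega(\qq)>\mathbf u\cdot\qq$ for all $\qq$. Summing
over a family of zero total momentum gives a strictly positive energy. The flow is protected.

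Now let $v>v_\infty(G)$. We may assume that all the $I(\qq)$ are nonempty. For $\qq$ along $\vv$, write
$I(\qq)=\ ]qu_-(q),qu_+(q)[$. Suppose that $\sup_qu_-\le\inf_qu_+$. Then, for some $u$, the point $(u,v)$ lies in
the closure of every $\mathcal A_q$. For $0<\lambda<1$, the point $(\lambda u,\lambda v)$ lies in every $\mathcal A_q$,
so $\lambda v\le\inf_qV(q,\lambda|u|)\le v_\infty(G)$. Letting $\lambda\to1$ gives a contradiction.

There are thus two wavenumbers with $u_+(q_1)<u_-(q_2)$. Take $n_1$ quanta of wavenumber $q_1$ along $\vv$, and
$\lfloor n_1q_1/q_2\rfloor$ quanta of wavenumber $q_2$ in the opposite direction. Take them at the bottom of their
respective spectra, or arbitrarily close to it. Their total momentum is smaller than $q_2$, and their total
energy is
\[
n_1q_1\,[u_+(q_1)-u_-(q_2)]+O(1)\ \longrightarrow\ -\infty\qquad(n_1\to\infty).
\]
The coupling has finite rank at each $\qq$, so it does not move the pair-breaking continuum. For large $n_1$, one
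pair of fermionic quasi-particles can therefore cancel both the remaining momentum and the energy. The flow
is not protected, which proves (\ref{eq:maxmin}).

One always has $v_\infty(G)\le v_1(G)$. Between these two velocities the mixture is dynamically stable, but it is
allowed to decay into many modes. At $G=0$, equations (\ref{eq:minmax}) and (\ref{eq:maxmin}) reduce to
(\ref{eq:CFS}) and (\ref{eq:vinf0}).

\section{Synthesis: explicit values across the crossover}
\label{sec:synthesis}

\runin{Accuracy of the zero-coupling results} Let $\zeta=(G/c_Bv_L)^{1/2}$, and assume $\zeta<\min(c_B,v_L)$. For
$0\le u\le s(q)-\zeta$, equation (\ref{eq:bounds}) gives $G\tilde\chi\le G/\zeta v_L=\zeta c_B$. The coupling then
lowers $R$ by at most $\zeta$. We choose $u=s(q)-\zeta$ in (\ref{eq:minmax}) and $u=v_L-\zeta$ in (\ref{eq:maxmin}).
Since $V$ decreases with $G$, we obtain
\be
0\le v_1(0)-v_1(G)\le2\zeta,\qquad 0\le v_\infty(0)-v_\infty(G)\le2\zeta .
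\label{eq:zeta}
\ee
In particular, the strict inequality $v_\infty<v_1$, found for $\vpb<c$, survives a small coupling.

\runin{The phononic regime} For $G<c_1^2c_2^2$, define
\be
v_{\rm h}(c_1,c_2)=\max_u\left[u+\left(c_2^2-\frac{G}{c_1^2-u^2}\right)^{1/2}\right],
\ee
where $u\in[0,c_1[$ is restricted to values for which the square root is real. This function is continuous in
$c_1$ and $c_2$. The velocity $v_{\rm h}(c,c_B)$ is the hydrodynamic threshold of \cite{Abad}, at which two roots $u$ of
$(c^2-u^2)[c_B^2-(v-u)^2]=G$ merge.

The upper bound in (\ref{eq:bounds}), with $s(q)\ge v_L$, gives $v_\infty(G)\ge v_{\rm h}(v_L,c_B)$. The lower bound
gives $\sup_uV(q,u)\le v_{\rm h}\big(\bar c(q),(c_B^2+q^2/4M^2)^{1/2}\big)$, in which we let $q\to0$. Altogether,
for $G<v_L^2c_B^2$,
\be
v_{\rm h}(v_L,c_B)\le v_\infty(G)\le v_1(G)\le v_{\rm h}(c,c_B).
\label{eq:sandwich}
\ee
When $v_L=c$, the four velocities coincide. \emph{The hydrodynamic threshold is then exact for all wavenumbers and
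any number of excitations, up to the demixing point $G=c^2c_B^2$.}

\runin{The pair-breaking regime} Let $0<\Delta/\mu<x_*$, so that the first part of (\ref{eq:num}) applies. We first
show that the constant
\be
\kappa=\sup_{q>0}\frac1{q^2}\left[\tilde\chi(q,\vpb)-\frac1{c^2-\vpb^2}\right]
\label{eq:kappa}
\ee
is finite, where $\tilde\chi(\qpb,\vpb)$ is understood as a limit from below in $u$. There are three regions.
\begin{itemize}
\item Near $q=0$, one has $s(q)=c+O(q^2)$. By (\ref{eq:bounds}), the bracket is at most $O(q^2)$.
\item Outside any neighbourhood of $\qpb$, (\ref{eq:num}) keeps $s(q)-\vpb$ away from zero. By (\ref{eq:bounds}),
$\tilde\chi$ is bounded there.
\item Near $\qpb$, the quantity $X_0=q^2/4m-2\mu$ is positive. Since $W^2\ge X^2+4\Delta^2$, one has
$W^2-\eff(q)^2\ge2X_0k^2/m$. As $1/k^2$ is locally integrable in three dimensions, the integrals in (\ref{eq:M}) and
(\ref{eq:chi}) are continuous up to $\omega=\eff(q)$. By (\ref{eq:num}), $\qpb\notin\mathcal D$, so $\MM$ is invertible at
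that point and $\chi$ is bounded near it.
\end{itemize}

Now set $h(u)=u+[c_B^2-G/(c^2-u^2)]^{1/2}$, which is a concave function. Assume that $G$ is small enough that
\be
4M^2\kappa\,G\le1\qquad\mbox{and}\qquad
\frac{G}{c^2-\vpb^2}+\frac{G^2\vpb^2}{(c^2-\vpb^2)^4}\le c_B^2 .
\label{eq:cond}
\ee
The second condition is $h'(\vpb)\ge0$, so $h$ increases on $[0,\vpb]$.

For $u>\vpb$, one has $\inf_qV(q,u)=-\infty$. For $u\le\vpb$, the limit $q\to0$ gives
$\inf_qV(q,u)\le h(u)\le h(\vpb)$. Hence $v_\infty(G)\le h(\vpb)$.

Conversely, for $u<\vpb$, equation (\ref{eq:kappa}) and the first condition give, for all $q$,
\[
R(q,u)^2\ge c_B^2+\frac{q^2}{4M^2}-G\tilde\chi(q,\vpb)\ge c_B^2-\frac{G}{c^2-\vpb^2}.
\]
Letting $u\to\vpb$ gives $v_\infty(G)\ge h(\vpb)$. Under (\ref{eq:cond}), we thus have exactly
\be
v_\infty(G)=\vpb+\left(c_B^2-\frac{G}{c^2-\vpb^2}\right)^{1/2}.
\label{eq:closed}
\ee
The square root is the sound velocity of the bosons, reduced by the attraction that the fermions mediate at the
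phase velocity $\vpb$. The shift of the critical velocity is quadratic in $g$ here, whereas it is linear in $|g|$ in
the phononic regime \cite{Abad}. Table \ref{tab:res} summarizes the results.

\begin{table}[htb]
\begin{center}
\begin{tabular}{c|c|c|c}
regime & $v_1$ at $G=0$ \cite{CFS} & $v_\infty$ at $G=0$ & $v_\infty$ at $G>0$\\
\hline
$0<\Delta/\mu<x_*$ & three zones, $v_1>c_B+\vpb$ & $c_B+\vpb$ & equation (\ref{eq:closed}), under (\ref{eq:cond})\\
\hline
$\Delta/\mu\ge x_*$ or $\mu\le0$ & $c_B+c$ & $c_B+c$ & $v_{\rm h}(c,c_B)$, for all $G<c^2c_B^2$
\end{tabular}
\end{center}
\caption{Critical relative velocity of the Bose and Fermi superfluids, for the minimal process ($v_1$) and for
arbitrary processes ($v_\infty$). The boundary $x_*\simeq1.38$ does not depend on $m/M$ or on $\mu_B$. Outside the range
(\ref{eq:cond}), $v_\infty$ is still given by (\ref{eq:maxmin}).\label{tab:res}}
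\end{table}

\runin{Size of the effect} Take $G=0$. At unitarity, $c^2=2\mu/3m$ and $\vpb\simeq0.89\,c$, so the threshold is
$c_B+0.89\,c$ rather than $c_B+c$. The effect is largest in the BCS limit. There
$\epsilon(q)\simeq2\Delta$ for $m\Delta/k_{\rm F}\ll q\le2k_{\rm F}$ \cite{CKS,CFS}, where $k_{\rm F}$ is the Fermi
wavenumber. Minimizing $2\Delta/q+q^2/8n^2M^2c_B$ gives, for $\Delta\to0$ at fixed $n$, $M$ and $c_B$,
\be
v_n-c_B\sim\frac32\left(\frac{\Delta^2}{n^2M^2c_B}\right)^{1/3},\qquad\mbox{whereas}\qquad
v_\infty-c_B\sim\frac{\Delta}{k_{\rm F}} .
\ee
The two-phonon process already reduces the excess over $c_B$ by a factor $2^{2/3}$. The minimal process
overestimates the true excess by a factor that diverges as $\Delta^{-1/3}$.

\section{Conclusion}
\label{sec:conclusion}

We have determined the Landau critical velocity in a Fermi superfluid without limiting the number of excitations
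and without taking the coupling to zero.

For a single impurity, the monotonicity of the RPA spectrum makes the velocity $v_c^L$ of \cite{CFS} exact for all
emission processes. It also makes $M(v_c^L)^2/2$ a lower bound on the critical kinetic energy at any coupling.

For a Bose superfluid, the minimal process gives the true threshold when the Landau velocity of the fermions is
their sound velocity. It does not when that velocity is set by pair breaking. At vanishing coupling the critical
velocity is $c_B+\min(c,\vpb)$, and the three zones of \cite{CFS} are replaced by two, separated by the line
$\Delta/\mu=x_*$. At finite coupling it is the max-min (\ref{eq:maxmin}), evaluated in (\ref{eq:sandwich}) and
(\ref{eq:closed}).

These results have limits. They hold within the BCS, RPA and Bogoliubov theories, and the explicit values rely on
the published numerical property (\ref{eq:num}). We have shown that $\kappa$ is finite but have not evaluated it. The
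thresholds at finite $G$ are kinematic, since we computed amplitudes only to first order in $g$. Each additional
phonon also costs a power of $(\rho_Ba_B^3)^{1/2}$. In a dilute gas, $v_1$ should therefore remain the onset of fast
damping, with a much slower damping between $v_\infty$ and $v_1$.

This slow damping could be sought in the ${}^7$Li-${}^6$Li mixture \cite{Ferrier,Delehaye}, preferably on the BCS side
and with a large $a_B$. Its first manifestation would be the two-phonon channel, which opens at $v_2$. Comparing its
rate with the damping caused by a nonzero temperature and by the trap is left for future work.

\end{document}
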